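# Subtree size as a clock: a short proof of linear-time information gathering in radio trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrobak, Costello, Gąsieniec and Kowalski proved that all rumors in an unknown directed radio tree with $n$ nodes can be gathered at the root deterministically in $O(n)$ steps. We give a one-page proof. Each node transmits at times determined by its label and the size of its subtree, and correctness is one induction with three cases. The protocol is explicit and takes $4n+o(n)$ steps. We also give short proofs of their two lower bounds: $\Omega(n^{3/2})$ for fire-and-forward protocols, and the sharp $(1/\ln^2 2-o(1))\,n\ln n$ for randomized protocols without labels.

## 1. Introduction

### The model

We use the model of [1]. Write $[n]=\{0,\dots,n-1\}$. The network is a tree with $n$ nodes and all edges directed towards the root. Each node starts with a *rumor*, and all rumors must reach the root.

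Time is divided into synchronous steps, and in each step a node either transmits or listens. A node receives a message exactly when it listens and exactly one of its children transmits. There is no collision detection and no feedback.

The protocol knows $n$ but not the tree. In a deterministic protocol the nodes have distinct labels from $[n]$. A node's action depends only on its label, the time, and the messages it has received.

### Results

The main theorem is the following. Its order of growth is optimal, since a path needs $n-1$ steps.

**Theorem 1.** *If a message may contain any number of rumors, there is an explicit deterministic protocol that gathers all rumors, in every labelled $n$-node tree, within $4n+O(n^{5/6}\log n)$ steps.*

We also reprove both lower bounds of [1]. In a *fire-and-forward* protocol, a node may transmit only its own rumor (it *fires*) or the rumor it received in the preceding step.

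**Theorem 2.** *Every deterministic fire-and-forward protocol for gathering in $n$-node trees needs $\Omega(n^{3/2})$ steps.*

In a *label-free randomized* protocol, all non-root nodes run the same program with independent random bits.

**Theorem 3.** *For every $0<c<1/\ln^2 2$ there are $\delta>0$ and $n_0$ with the following property. On the star with $n\ge n_0$ leaves, every label-free randomized protocol gathers all rumors within $cn\ln n$ steps with probability at most $n^{-\delta}$. In particular, its expected running time is $\Omega(n\log n)$.*

### Previous proofs and what is new

These results are due to Chrobak, Costello, Gąsieniec and Kowalski [1, Theorems 2, 5 and 7], with $O(n)$ in Theorem 1 and $o(1)$ in Theorem 3. They also show that the exponent $3/2$ is optimal, as is the constant $1/\ln^2 2$ for stars. Our numbering and comparisons refer to the July 2014 arXiv version of [1].

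I know of no simpler earlier proofs than those in [1]. Chrobak and Costello [2] obtain time $O(n\log\log n)$ when each message carries one rumor, but they call the linear-time protocol of [1] as a subroutine, in particular to compute subtree sizes. The protocol of [3] for arbitrary digraphs has the time bound $\tilde O(n^{3/2})$.

**Theorem 1.** The protocol in [1] interleaves three schedules: simultaneous transmission, a strong selective family, and round robin. Each node starts all three when it has heard from its children. The analysis must then control how the nodes' activity periods overlap. It uses generalized Strahler numbers, two structural lemmas about them, four node states, and two nested inductions. The selective family is quoted from the literature.

We keep these three kinds of schedule and the initial discovery of children. The new idea is to put the schedules on a *fixed timetable indexed by subtree size*, with the sizes learned as the protocol runs. Each edge can then be checked separately. The only fact about trees that we need is that sibling subtrees are disjoint. Comparing the size of a child with that of its parent is familiar from heavy-path decompositions [4]. Our selective family is the classical construction of Kautz and Singleton [5], verified below.

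**Theorem 2.** The proof in [1] combines a reduction to oblivious protocols, Hall's theorem, a count of pairs, and a random sparsification. We keep its caterpillar trees and time blocks, and replace those four steps by a marking rule and the pigeonhole principle.

**Theorem 3.** The proof in [1] uses two truncations, a mass-shifting argument, Jensen's inequality, and Talagrand's inequality. We keep one truncation and Jensen's inequality. For the rest we adapt a strategy from group testing: positive correlation, as used by Aldridge [6], followed by repeated trials on disjoint information, as in [7, 8]. With Poisson counts and randomly chosen trials, no bound on the number of transmissions per node is needed.

The three proofs are independent of one another and use no result from [1].

## 2. Proof of Theorem 1

Let $n\ge2$ and $k=\lceil n^{1/3}\rceil$. By Bertrand's postulate, choose a prime $p$ with $2k^{3/2}<p\le 4k^{3/2}$. Then $p>2k$ and $p^2>n$.

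### Two schedules

*Round robin* has $n$ steps. A participant with label $\ell$ transmits in step $\ell$, so there are no collisions.

The *line schedule* has $2kp$ steps, one for each point $(x,y)\in[2k]\times[p]$. A participant with label $ap+b$, where $a,b\in[p]$, transmits at the $2k$ points satisfying $y\equiv ax+b \pmod p$. Two distinct lines share at most one point. So if at most $2k$ children of a node participate, each has a step in which it transmits and its siblings do not.

### The protocol

The *size* $|v|$ of a node $v$ is the number of nodes in its subtree, including $v$. The sizes of the children of $v$ sum to $|v|-1$.

In **stage 0**, all nodes announce their labels by round robin. Each node thus learns the labels of its children.

From then on, each message contains the sender's label and all rumors it holds, tagged with their origins. A node is *ready* once it has received such a message from each of its children, so leaves are ready at once. A node that is not ready only listens. Consequently, a ready node holds exactly the rumors of its subtree, and it knows its size by counting them.

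For $s=1,\dots,n-1$, **stage $s$** consists of the following parts.

- **(A)** In a single step, all ready nodes of size $s$ transmit.
- **(B)** If $s\in\{1,2,4,8,\dots\}$, the ready nodes with size in $(s/2,s]$ run the line schedule.
- **(C)** If $s\in\{k,k^2\}$, all ready nodes run round robin.

The timetable depends only on $n$. It has at most three round robins, $n-1$ single steps, and $\lceil\log_2 n\rceil$ line schedules. Its length is therefore at most
$$4n+2kp\lceil\log_2 n\rceil=4n+O(n^{5/6}\log n).$$

### Correctness

**Claim.** *Every node $v$ is ready by the end of stage $|v|-1$.*

*Proof.* Use induction on $|v|$. The claim holds for leaves. Let $u$ be a child of $v$. By induction, $u$ is ready before stage $|u|$ begins. Since $v$ listens until it is ready, it suffices to find a stage $s$ with $|u|\le s<|v|$ containing a step in which $u$ transmits and its siblings do not.

1. **$|v|\le2|u|$.** No sibling of $u$ has size $|u|$. Use part (A) of stage $s=|u|$.

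2. **$2|u|<|v|\le k|u|$.** Let $s$ be the power of two with $|u|\le s<2|u|$. Then $u$ participates in part (B) of stage $s$. Every participant has size greater than $s/2\ge |v|/(2k)$, so fewer than $2k$ children of $v$ participate. The line schedule provides the required step.

3. **$|v|>k|u|$.** Then $|u|<n/k\le k^2$. Let $s=k$ if $|u|\le k$, and $s=k^2$ otherwise. In both cases $|u|\le s\le k|u|<|v|$. Use part (C) of stage $s$. ∎

Applying the claim to the root proves Theorem 1. ∎

**Remark.** The proof uses $n$ only as a bound on the labels and on the number of nodes. For labels in $[L]$, replacing $n$ by $L$ gives time $4L+o(L)$. This covers the extension to $L=O(n)$ noted in [1].

## 3. Proof of Theorem 2

Let $n\ge 4$ and $h=\lfloor n/2\rfloor$. Suppose a protocol always finishes within the steps $[T]$, and put $b=\lceil T/h\rceil$. We show that $b>\sqrt h/2$, which gives $T>h^{3/2}/2-h$. Assume instead that $b\le\sqrt h/2$.

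Use $h$ fixed labels for a path $x_0\to x_1\to\dots\to x_{h-1}$ ending at the root. The other labels, at least $h$ of them, will be leaves attached to this path. A leaf receives nothing, so its firing times do not depend on where it is attached.

**Marking.** Split $[T]$ into $b$ blocks of at most $h$ consecutive steps. In each block, order the leaves that fire there by their last firing in the block, breaking ties arbitrarily. *Mark* the last $2b$ of them, or all of them if there are fewer. In total at most $2b^2\le h/2$ leaves are marked, so at least $h/2$ are unmarked.

Call a firing of an unmarked leaf *solo* if no other unmarked leaf fires in that step. There are at most $T\le bh$ solo firings. Hence some unmarked leaf $w$ has at most $2b$ of them.

**The tree.** Suppose $w$ has a solo firing at time $t$. Since $w$ is unmarked, $2b$ marked leaves fire in the same block at time $t$ or later. We can therefore greedily assign to each solo time $t$ of $w$ a different marked leaf $u_t$ that fires at a time $t+d_t$, with $0\le d_t<h$. Attach $u_t$ to $x_{d_t}$. Attach all other leaves, including all unmarked ones, to $x_0$.

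A rumor fired by $w$ at time $t$ reaches the root only if each $x_d$ receives it at time $t+d$. If the firing is not solo, another unmarked leaf prevents reception at $x_0$. If it is solo, $u_t$ prevents reception at $x_{d_t}$. So the rumor of $w$ does not arrive within the steps $[T]$, a contradiction. ∎

## 4. Proof of Theorem 3

We use Harris's inequality [9] in its standard product-space form: if $E_1,\dots,E_r$ are increasing events in finitely many independent real random variables, then $\Pr(\bigcap_j E_j)\ge\prod_j\Pr(E_j)$.

**Lemma.** *Let $\nu$ be a measure of total mass $\lambda\in(0,\infty)$ on the subsets of $[T]$. For $B\subseteq[T]$, let the variables $N_B$ be independent and Poisson with means $\nu(B)$. Let $U=\bigcup\{B:N_B\ge1\}$, and let $S$ be an independent random set with law $\nu/\lambda$. Then*
$$\Pr(S\subseteq U)\ge \exp\!\big(-(\ln 2)^2\,T/\lambda\big).$$

*Proof.* Put $q_t=\sum_{B\ni t}\nu(B)$, and ignore times with $q_t=0$. Then $\Pr(t\in S)=q_t/\lambda$ and $\Pr(t\in U)=1-e^{-q_t}$. The events $\{t\in U\}$ are increasing in the $N_B$. By Harris's inequality and then Jensen's inequality,
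$$\Pr(S\subseteq U)\ \ge\ \mathbb E\prod_{t\in S}(1-e^{-q_t})\ \ge\ \exp\Big(\frac1\lambda\sum_t q_t\ln(1-e^{-q_t})\Big).$$

It remains to apply, with $x=e^{-q_t}$, the inequality $\ln x\,\ln(1-x)\le(\ln2)^2$ for $0<x<1$. To verify it, note that the left side is symmetric about $1/2$ and that its derivative has the sign of $(1-x)\ln(1-x)-x\ln x$. This last function is concave on $[0,1/2]$ and vanishes at both ends, so it is nonnegative there. ∎

Now let $T=\lfloor cn\ln n\rfloor$. The leaves receive nothing, so their sets of transmission times are independent, identically distributed subsets of $[T]$. A leaf fails if its set is contained in the union of the other leaves' sets. Let $p_t$ be the probability that a given leaf transmits at time $t$.

Choose constants $\theta,\beta\in(0,1)$ such that
$$\alpha:=c(\ln2)^2/\theta^2<\beta,$$
and put $m=\lceil n^\beta\rceil$. Below, $n$ is large and all implied constants depend only on $c$.

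**Step 1: discard crowded times.** If $p_t>3\ln n/n$, the probability that exactly one leaf transmits at time $t$ is at most $n(1-p_t)^{n-1}=O(n^{-2})$. Deleting all such times from all sets therefore lowers the success probability by at most $O(T/n^2)$. So we may assume that $p_t\le3\ln n/n$ for every $t$. Let $\mu$ be the resulting common law of the sets.

**Step 2: use a Poisson number of competitors.** Let $S_1,\dots,S_m$ be the sets of the first $m$ leaves. Extend the sets $B_1,\dots,B_{n-m}$ of the other leaves to an infinite independent sequence with law $\mu$. Let $M$ be an independent Poisson variable with mean $\theta n$. The counts
$$N_B=|\{j\le M:B_j=B\}|$$
are independent Poisson variables with means $\theta n\mu(B)$.

Call $S_i$ *covered* if $S_i\subseteq\bigcup_{j\le M}B_j$. If some $S_i$ is covered and $M\le n-m$, the protocol fails. Chebyshev's inequality gives $\Pr(M>n-m)=O(1/n)$. It remains to bound the probability that no $S_i$ is covered.

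**Step 3: try the $m$ leaves in turn.** In round $i$, reveal $S_i$ and the counts $N_B$ of all sets $B$ that meet $S_i$. This determines whether $S_i$ is covered.

Let $\mathcal A_i$ be the family of sets disjoint from $S_1\cup\dots\cup S_{i-1}$. Condition on any history before round $i$ for which $\mu(\mathcal A_i)\ge\theta$. The counts $N_B$ with $B\in\mathcal A_i$ have not been revealed, so they are still independent Poisson variables with their original means.

With probability at least $\theta$, we have $S_i\in\mathcal A_i$. Given this, apply the lemma to the restriction of $\theta n\mu$ to $\mathcal A_i$, whose mass is at least $\theta^2n$. It shows that $S_i$ is covered with probability at least $n^{-\alpha}$. Thus, after any such history, round $i$ finds a covered set with probability at least $\theta n^{-\alpha}$. Since $\mathcal A_1\supseteq\dots\supseteq\mathcal A_m$, multiplying over the rounds gives
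$$\Pr\big(\text{no $S_i$ is covered, and }\mu(\mathcal A_m)\ge\theta\big)\le(1-\theta n^{-\alpha})^m\le\exp(-\theta n^{\beta-\alpha}).$$

Finally, the union bound gives $1-\mu(\mathcal A_m)\le\sum_{i<m}\sum_{t\in S_i}p_t$. The right side has expectation at most $m\sum_tp_t^2$. By Markov's inequality,
$$\Pr\big(\mu(\mathcal A_m)<\theta\big)\le\frac{mT}{1-\theta}\Big(\frac{3\ln n}{n}\Big)^2=O(n^{\beta-1}\ln^3n).$$

Adding the four error terms, the protocol succeeds within $T$ steps with probability $O(n^{\beta-1}\ln^3 n)$. For large $n$ this is at most $n^{-\delta}$, where $\delta=(1-\beta)/2$. The expected running time is then at least $(1-n^{-\delta})T$. ∎

## References

[1] M. Chrobak, K. Costello, L. Gąsieniec, D. R. Kowalski. Information gathering in ad-hoc radio networks with tree topology. arXiv:1407.1521 (2014). Journal version: *Information and Computation* 258 (2018), 1–27.

[2] M. Chrobak, K. P. Costello. Faster information gathering in ad-hoc radio tree networks. arXiv:1512.02179.

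[3] M. Chrobak, K. P. Costello, L. Gąsieniec. Information gathering in ad-hoc radio networks. arXiv:1909.03636.

[4] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *Journal of Computer and System Sciences* 26 (1983), 362–391.

[5] W. H. Kautz, R. C. Singleton. Nonrandom binary superimposed codes. *IEEE Transactions on Information Theory* 10 (1964), 363–377.

[6] M. Aldridge. Individual testing is optimal for nonadaptive group testing in the linear regime. arXiv:1801.08590.

[7] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, P. Loick. Optimal group testing. arXiv:1911.02287.

[8] W. H. Bay, E. Price, J. Scarlett. Optimal non-adaptive probabilistic group testing in general sparsity regimes. arXiv:2006.01325.

[9] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56 (1960), 13–20.
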